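\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{Hecke algebras and reflection factorizations over an arbitrary field}
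\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach braid groups and $\ell$-adic Hecke algebras to finite reflection groups over any field, transvections allowed, and prove that these algebras are free of rank $|W|$. We deduce that the structure theorem for reflection factorizations of regular elements, which underlies the Chapuy--Stump formula, holds in every characteristic. In particular it holds for $\op{GL}_n(\FF_q)$ and all its reflection subgroups. No classification is used.
\end{abstract}

\section{Introduction}

Hurwitz found that an $n$-cycle is a product of $n-1$ transpositions in $n^{n-2}$ ways, and Jackson \cite{Jac} later counted its factorizations of every length. Both results belong to the theory of reflection groups. For a group $W$ with set of reflections $\cR$ and an element $g\in W$, put
\[
\op{FAC}_{W,g}(t):=\sum_{m\ge0}\#\{(r_1,\dots,r_m)\in\cR^m\mid r_1\cdots r_m=g\}\,\frac{t^m}{m!}.
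\]
Let $W$ be an irreducible well-generated complex reflection group of rank $n$, and $c$ a Coxeter element of order $h$. Then $c$ has $h^nn!/|W|$ shortest factorizations \cite{Bes}, and Chapuy and Stump \cite{CS} proved that
\begin{equation}\label{eq:CS}
\op{FAC}_{W,c}(t)=\frac{e^{t|\cR|}}{|W|}\big(1-e^{-th}\big)^n .
\end{equation}

Michel \cite{Mic} derived \eqref{eq:CS} uniformly for Weyl groups. Douvropoulos \cite{Dou} then traced it to a property of every regular element $g$ of a complex reflection group. If $g$ has order $d$ and reflection length $l(g)$, then for some polynomial $\Phi$,
\begin{equation}\label{eq:D}
\op{FAC}_{W,g}(t)=\frac{e^{t|\cR|}}{|W|}\,(1-X)^{l(g)}\,\Phi(X),\qquad X=e^{-td}.
\end{equation}
The point is that only multiples of $d$ occur as exponents. His proof uses Malle's Galois action \cite{Mal} on the characters of the Hecke algebra of Brou\'e, Malle and Rouquier \cite{BMR}. It depends on the freeness of that algebra, which was established case by case. Later developments, such as \cite{CD,DLM}, also take place over $\CC$.

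There is a parallel story over finite fields. Lewis, Reiner and Stanton \cite{LRS} showed that a Singer cycle of $\op{GL}_n(\FF_q)$, an element of order $q^n-1$, has $(q^n-1)^{n-1}$ shortest reflection factorizations. They also counted the longer ones; see \cite{LM} for an extension. These results come from explicit character values of $\op{GL}_n(\FF_q)$. Douvropoulos expressed the hope that ideas like his would reach such groups, and that the case-by-case input could be removed.

\subsubsection*{An argument in every characteristic}

We prove \eqref{eq:D} for every finite reflection group over every field, with $d$ the order of a regular eigenvalue (Thm.~\ref{thm:main}), and we allow an independent weight on each conjugacy class of reflections (Thm.~\ref{thm:weighted}). The characteristic may divide $|W|$, the representation need not be semisimple, and the invariants need not form a polynomial ring.

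The main step is to construct the missing Hecke algebra. In characteristic $p$ the quotient map $V\to V/W$ may be wildly ramified, and the stabilizer of a hyperplane may be nonabelian. For each prime $\ell\ne p$ we define a profinite braid group $B$ and a quotient $\cH$ of its completed group algebra, with a parameter for each character of a hyperplane stabilizer. The central result of the paper is a freeness theorem (Thm.~\ref{thm:free}):
\begin{center}
\emph{$\cH$ is free of rank $|W|$ over a power series ring with $\ell$-adically integral coefficients.}
\end{center}
Integrality takes over the role of Malle's permutation. A regular element lifts to a root of the full twist, whose trace on $\cH$ is a combination of powers $x^{s}$ with $s\in\frac1d\ZZ_\ell$. Such a power has bounded coefficients as a series in $x-1$ only when $s\in\ZZ_\ell$.

For complex groups, case-free flatness results with \emph{complex} coefficients are due to Brou\'e--Malle--Rouquier \cite{BMR} and Losev \cite{Los}. Etingof \cite{Eti} showed that formal flatness for a complex orbifold follows from a topological vanishing condition in degree two. Our proof combines that idea with the method of Scholz and Reichardt for embedding problems \cite[Ch.~2]{Ser}: lift one step at a time by a local--global principle, then correct the ramification. The computation of character values follows Brou\'e and Michel \cite{BM}.

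We do not obtain a closed formula for $\Phi$ in general, and our algebra is defined only over a complete local ring. For finite groups with no reflection representation we prove a weaker statement, in \S\ref{sec:beyond}.

\subsubsection*{Summary}

Section~\ref{sec:braid} introduces the braid group, the full twist and its roots. Section~\ref{sec:frob} deduces \eqref{eq:D} from a vanishing statement for character sums, Lemma~\ref{lem:key}. Section~\ref{sec:hecke} proves the freeness theorem and then that lemma. Section~\ref{sec:weighted} treats weights.

\section{Reflection groups over a field and regular elements}\label{sec:braid}

Let $k$ be a field of characteristic $p\ge0$. After extending scalars we may assume that it is algebraically closed. Let $V=k^n$. A \emph{reflection} is a nonidentity element of $\op{GL}(V)$ that fixes a hyperplane pointwise. Throughout, $W\le\op{GL}(V)$ is a nontrivial finite group generated by its set of reflections $\cR$, and $\cA$ is the set of their fixed hyperplanes. Characters of finite groups are always ordinary characters, in characteristic zero.

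For $H\in\cA$ choose a linear form $\alpha_H$ with kernel $H$, and let $W_H$ be the pointwise stabilizer of $H$. The determinant maps $W_H$ onto a cyclic group, of order $e_H$ say. Its kernel $U_H$ consists of maps $v\mapsto v+\alpha_H(v)a$ with $a\in H$. It is an elementary abelian $p$-group, trivial if $p=0$, and we write $q_H:=|U_H|$.

An element $s\in W_H$ whose determinant has order $e_H>1$ is diagonalizable, so it generates a complement to $U_H$. Conjugation by $s$ multiplies $a$ by $\det(s)^{-1}$. Hence $\langle s\rangle$ acts freely on the nontrivial characters of $U_H$, and $\op{Irr}(W_H)$ consists of two kinds of characters:
\begin{itemize}
\item[(i)] the $e_H$ linear characters that are trivial on $U_H$;
\item[(ii)] characters of degree $e_H$, induced from nontrivial characters of $U_H$. These vanish off $U_H$.
\end{itemize}
The same description holds when $e_H=1$.

\subsection{Braid groups and braid reflections}

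Fix a prime $\ell\neq p$ and roots of unity $\omega_j\in k$ of order $\ell^j$, with $\omega_{j+1}^\ell=\omega_j$. Let $K=k(V)$, with the action $(wf)(v)=f(w^{-1}v)$, and let $K^s$ be a separable closure. Put
\[
\Gamma:=\op{Gal}(K^s/K^W),\qquad \Gamma_K:=\op{Gal}(K^s/K),\qquad\text{so that }\ \Gamma/\Gamma_K=W .
\]

By a \emph{divisor} we mean an irreducible hypersurface $Z\subset V$. Extend its valuation $\op{ord}_Z$ to $K^s$, and let $I_Z\subset D_Z\subset\Gamma$ be the inertia and decomposition groups. Their images in $W$ are the pointwise stabilizer $W_Z$ and the setwise stabilizer $N_Z$ of $Z$. The group $W_Z$ is trivial unless $Z\in\cA$. The $\ell$-adic tame character is the surjection $\kappa_Z:I_Z\cap\Gamma_K\to\ZZ_\ell$ defined by
\begin{equation}\label{eq:tame}
\sigma\big(f^{1/\ell^j}\big)=\omega_j^{\,\kappa_Z(\sigma)\op{ord}_Z(f)}\,f^{1/\ell^j}\qquad(f\in K^\times).
\end{equation}
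Its kernel has order prime to $\ell$. Since $\Gamma$ fixes the $\omega_j$, the character $\kappa_Z$ is invariant under conjugation by $D_Z$.

\begin{definition}
Let $L\subset K^s$ be the maximal pro-$\ell$ Galois extension of $K$ that is unramified at every divisor $Z\notin\cA$. It is Galois over $K^W$. The \emph{braid group} and the \emph{pure braid group} are $B:=\op{Gal}(L/K^W)$ and $P:=\op{Gal}(L/K)$. We write $b\mapsto\bar b$ for the map $B\to B/P=W$.
\end{definition}

For $k=\CC$ this is the usual braid group, with its pure subgroup replaced by the pro-$\ell$ completion. In general, $k[V]$ is factorial and $k^\times$ is divisible. So by Kummer theory the maximal abelian subextension of $L/K$ is generated by the roots $\alpha_H^{1/\ell^j}$, and the action on them gives
\begin{equation}\label{eq:ab}
P^{\op{ab}}\cong\ZZ_\ell^{\,\cA}.
\end{equation}

Let $B_H$ be the image of $I_H$ in $B$. The kernel of $I_H\to B_H$ is exactly $\ker\kappa_H$, because $P$ is pro-$\ell$ and $L$ contains the roots of $\alpha_H$. Thus $B_H$ is a central extension of $W_H$ by $\ZZ_\ell$. The map $\sigma\mapsto\sigma^{|W_H|}$ is the transfer to this central subgroup, so $\kappa_H$ extends uniquely to a homomorphism $B_H\to\QQ_\ell$. The extension is still $D_H$-invariant, and $\sigma\mapsto(\bar\sigma,\kappa_H(\sigma))$ embeds $B_H$ in $W_H\times\QQ_\ell$.

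\begin{proposition}\label{prop:braidrefl}
There is a generator $s_H$ of a complement to $U_H$ in $W_H$ such that $B_H$ is topologically generated by $U_H\times\{0\}$ and $\bm s_H:=(s_H,1/e_H)$.
\end{proposition}

\begin{proof}
Write $e=e_H$. The group $B_H$ contains $\{1\}\times\ZZ_\ell$. A lift of an element of order prime to $\ell$ has $\kappa_H\in\ZZ_\ell$, so $B_H$ contains all pairs $(w,a)$ with $w$ of order prime to $\ell$ and $a\in\ZZ_\ell$. This gives $U_H\times\{0\}$, and it gives $\bm s_H$ when $\ell\nmid e$.

Suppose $\ell\mid e$, and let $\sigma\in B_H$ lift a generator $s$ of a complement. Then $\sigma$ multiplies $\alpha_H^{1/\ell^j}$ by an $\ell^j$-th root of $\det(s)^{-1}$. The $e$-th power of this constant has order $\ell^j$, so $\kappa_H(\sigma^e)\in\ZZ_\ell^\times$. A suitable power of $\sigma$, with exponent prime to $e$, therefore has $\kappa_H\equiv1/e \pmod{\ZZ_\ell}$, and this gives $\bm s_H$.

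The elements found map onto $W_H$, and $\bm s_H^{e}=(1,1)$ generates $\ZZ_\ell$ topologically.
\end{proof}

We call $\bm s_H$ a \emph{braid reflection} and regard $U_H$ as a subgroup of $B_H$. By \eqref{eq:tame}, the elements $\bm\mu_H:=\bm s_H^{e_H}$ map to the standard basis in \eqref{eq:ab}. As $P$ is a pro-$\ell$ group, they generate it topologically.

\subsection{The full twist}

Let $K_0=k(\PP(V))$ and let $\alpha$ be one of the forms $\alpha_H$, so that $K=K_0(\alpha)$. Let $K_0^s$ be the separable closure of $K_0$ in $K^s$, and put $L_0:=L\cap K_0^s$.

\begin{proposition}\label{prop:twist}
We have $L=L_0(\alpha^{1/\ell^\infty})$. Let $\bm\pi\in P$ be the element that fixes $L_0$ and multiplies each $\alpha^{1/\ell^j}$ by $\omega_j$. Then $\bm\pi$ is central in $B$, and it has the same image in $P^{\op{ab}}$ as $\prod_{H\in\cA}\bm\mu_H$.
\end{proposition}

\begin{proof}
The closed points of $\op{Spec}K_0[\alpha^{\pm1}]$ are the divisors of $V$ that are not cones, so $L/K$ is unramified at them. Over a separably closed field, the connected Galois \'etale covers of $\mathbb G_m$ of $\ell$-power degree are the Kummer covers. Hence
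\[
K_0(\alpha^{1/\ell^\infty})\subset L\subset K_0^s(\alpha^{1/\ell^\infty}).
\]
The outer extension has group $\op{Gal}(K_0^s/K_0)$, and the first claim follows. In particular $P=\op{Gal}(L_0/K_0)\times\bm\pi^{\ZZ_\ell}$.

Any $b\in B$ preserves $K_0$, and therefore $L_0$. It multiplies $\alpha^{1/\ell^j}$ by an $\ell^j$-th root of $\bar b(\alpha)/\alpha\in K_0$, which lies in $L_0$. So $b$ commutes with $\bm\pi$. Finally $(\alpha_H/\alpha)^{1/\ell^j}\in L_0$, so $\bm\pi$ multiplies every $\alpha_H^{1/\ell^j}$ by $\omega_j$.
\end{proof}

We call $\bm\pi$ the \emph{full twist}.

\subsection{Regular elements and roots of the full twist}

\begin{definition}
An element $g\in W$ is \emph{$d$-regular} if it has an eigenvector lying on no hyperplane of $\cA$, with eigenvalue of order $d$.
\end{definition}

Over $\CC$ this is Springer's notion, and $d$ is the order of $g$. For regular elements over other fields see \cite{RSW}; we do not require the eigenvector to have trivial stabilizer. Note that $p\nmid d$, and that $g^{-1}$ is $d$-regular whenever $g$ is.

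\begin{example}
Let $W$ be any reflection subgroup of $\op{GL}_n(\FF_q)$, and let $g\in W$ have irreducible characteristic polynomial and order $d$. The Galois conjugates of an eigenvector of $g$ span $V$, so that eigenvector lies on no $\FF_q$-rational hyperplane. Thus $g$ is $d$-regular. This covers the Singer cycles of the general linear and symplectic groups.
\end{example}

Write $v_\ell$ for the valuation with $v_\ell(\ell)=1$.

\begin{proposition}\label{prop:root}
Let $g$ be $d$-regular of order $o$, and suppose $\ell\mid d$. Then $g$ has a lift $\bm g\in B$ with $\bm g^o=\bm\pi^a$, where $a\in\ZZ_\ell$ and $v_\ell(a/o)=-v_\ell(d)$.
\end{proposition}

\begin{proof}
Let $gv=\zeta v$, with $v$ off the hyperplanes and $\zeta$ of order $d$. By purity of the branch locus \cite[X.3.1]{SGA}, the normalization of $V$ in any finite subextension of $L/K$ is \'etale away from $\cA$. Since $\{\alpha\ne0\}\subset V$ is the product of $\mathbb G_m$ with its image in $\PP(V)$, the extension $L_0/K_0$ is \'etale at the point $[v]$.

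Let $S$ be the integral closure in $L_0$ of the local ring of $\PP(V)$ at $[v]$. Its maximal ideals have residue field $k$, and $\op{Gal}(L_0/K_0)$ permutes them simply transitively. As $g$ fixes $[v]$, it has a lift $\bm g\in B$ that stabilizes one of them, say $\mathfrak n$. Then $\bm g^o\in P$ stabilizes $\mathfrak n$, so it is trivial on $L_0$. Hence $\bm g^o=\bm\pi^a$ for some $a\in\ZZ_\ell$.

Write $\bm g(\alpha^{1/\ell^j})=u_j\,\alpha^{1/\ell^j}$. The function $u_j^{\ell^j}=g(\alpha)/\alpha$ is a unit at $[v]$ with value $\zeta^{-1}$. So $u_j\in S^\times$, and its residue $\eta_j\in k$ modulo $\mathfrak n$ is an $\ell^j$-th root of $\zeta^{-1}$. Because $\ell\mid d$, the $\ell$-part of the order of $\eta_j$ is $\ell^{j+v_\ell(d)}$.

Now $\omega_j^a=u_j\,\bm g(u_j)\cdots\bm g^{o-1}(u_j)$, and $\bm g$ acts trivially on $S/\mathfrak n=k$. Therefore $\omega_j^a=\eta_j^o$. Comparing orders for large $j$ gives $v_\ell(a)=v_\ell(o)-v_\ell(d)$.
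\end{proof}

\section{The Frobenius formula and Coxeter numbers}\label{sec:frob}

The \emph{Coxeter number} of $\chi\in\op{Irr}(W)$ is the scalar $c_\chi$ by which $\sum_{r\in\cR}(1-r)$ acts in $\chi$. The coefficient of $g$ in a central element $z\in\CC[W]$ is $|W|^{-1}\sum_\chi\chi(g^{-1})\chi(z)$. This gives the formula of Frobenius:
\begin{equation}\label{eq:frob}
\op{FAC}_{W,g}(t)=\frac{e^{t|\cR|}}{|W|}\sum_{\chi\in\op{Irr}(W)}\chi(1)\chi(g^{-1})\,e^{-tc_\chi}.
\end{equation}
We need a refinement of the numbers $c_\chi$.

\begin{definition}
Let $\cP$ be the set of $W$-orbits of pairs $(H,\psi)$ with $H\in\cA$ and $\psi\in\op{Irr}(W_H)$. For $\fp\in\cP$ put
\[
z_{H,\psi}:=\sum_{w\in W_H}\psi(w^{-1})\,w,\qquad z_\fp:=\sum_{(H,\psi)\in\fp}z_{H,\psi},\qquad \gamma_\fp(\chi):=\frac{\chi(z_\fp)}{\chi(1)} .
\]
We write $\gamma(\chi)$ for the vector $(\gamma_\fp(\chi))_{\fp\in\cP}$.
\end{definition}

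The element $z_\fp$ is central and its coefficients are algebraic integers, so $\gamma_\fp(\chi)$ is an algebraic integer. Also $\chi(z_{H,\psi})=|W_H|\,\langle\chi|_{W_H},\psi\rangle$. Hence $\gamma_\fp(\chi)$ is a nonnegative integer.

Let $\cP_1\subset\cP$ consist of the orbits with $\psi$ trivial. Then $\sum_{\fp\in\cP_1}z_\fp=|\cA|+\sum_{r\in\cR}r$, and so
\begin{equation}\label{eq:c}
c_\chi=|\cR|+|\cA|-\sum_{\fp\in\cP_1}\gamma_\fp(\chi)=\sum_{H\in\cA}|W_H|\Big(1-\frac{\langle\chi|_{W_H},1\rangle}{\chi(1)}\Big).
\end{equation}
Thus $c_\chi$ is an integer between $0$ and $|\cR|+|\cA|$. It vanishes only for the trivial character, because the groups $W_H$ generate $W$.

The next lemma is proved in \S\ref{sec:keyproof}.

\begin{lemma}\label{lem:key}
Let $g\in W$ be $d$-regular, and let $y\in W$ have order prime to $d$. If $\gamma\in\ZZ^\cP$ has a coordinate that is not divisible by $d$, then
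\[
\sum_{\chi:\ \gamma(\chi)=\gamma}\chi(y)\chi(g)=0 .
\]
\end{lemma}

From here we can argue as Douvropoulos does over $\CC$.

\begin{theorem}\label{thm:main}
Let $W$ be a finite reflection group over any field, and let $g\in W$ be $d$-regular, of reflection length $l(g)$. Then $d$ divides $|\cR|+|\cA|$, and
\[
\op{FAC}_{W,g}(t)=\frac{e^{t|\cR|}}{|W|}\Big[(1-X)^{l(g)}\,\Phi(X)\Big]_{X=e^{-td}},
\]
where $\Phi\in\ZZ[X]$ satisfies $\Phi(0)=1$, $\Phi(1)>0$ and $\deg\Phi\le(|\cR|+|\cA|)/d-l(g)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} to $g^{-1}$ with $y=1$. By \eqref{eq:c}, the trivial character is the only one with its vector $\gamma$. Its contribution is $1$, so that vector is divisible by $d$, and $d$ divides $|\cR|+|\cA|$. By \eqref{eq:c} and the lemma again, the terms of \eqref{eq:frob} with $d\nmid c_\chi$ cancel.

The sum in \eqref{eq:frob} is therefore a polynomial in $X=e^{-td}$, with constant term $1$ and degree at most $(|\cR|+|\cA|)/d$. Its coefficients are algebraic integers. They are rational, because Galois conjugate characters have the same Coxeter number. Finally, $1-X=td+O(t^2)$, while $\op{FAC}_{W,g}(t)$ begins with a positive multiple of $t^{l(g)}$. So the polynomial vanishes to order exactly $l(g)$ at $X=1$, and $\Phi(1)>0$.
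\end{proof}

\begin{corollary}
The number of shortest reflection factorizations of a $d$-regular element $g$ is a positive integer multiple of $d^{\,l(g)}\,l(g)!/|W|$. If $d\cdot l(g)\ge|\cR|+|\cA|$, then equality holds and $\Phi=1$.\qed
\end{corollary}

A Coxeter element of an irreducible well-generated complex group is $h$-regular, with $nh=|\cR|+|\cA|$. It fixes no nonzero vector, so its reflection length is at least $n$. The corollary therefore contains \eqref{eq:CS}.

\begin{example}
Let $W=\op{GL}_2(\FF_3)$ and let $g$ be a Singer cycle. Here $d=8$, $|\cR|=20$, $|\cA|=4$ and $W_H\cong S_3$. The theorem gives $\deg\Phi\le1$. Since $g$ has $8$ shortest factorizations \cite{LRS}, we get $\Phi=1+2X$, which counts the factorizations of every length.

The cancellation in Lemma~\ref{lem:key} is already needed here. Let $\fp$ be the orbit with $\psi(1)=2$. The two faithful characters of degree $2$ have $\gamma_\fp=12$, which is not a multiple of $8$. Their values at $g$ are $\sqrt{-2}$ and $-\sqrt{-2}$.
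\end{example}

\begin{remark}
Let $y$ have order prime to $d$, and count the factorizations $g=y'r_1\cdots r_m$ with $y'$ conjugate to $y$. This replaces $\chi(1)$ in \eqref{eq:frob} by $|y^W|\,\chi(y)$. By Lemma~\ref{lem:key}, the resulting series is again $e^{t|\cR|}$ times a polynomial in $e^{-td}$.
\end{remark}

\section{Hecke algebras and the vanishing lemma}\label{sec:hecke}

Fix a prime $\ell\ne p$. Let $E$ be a finite extension of $\QQ_\ell$ containing the $|W|$-th roots of unity, with ring of integers $\mathcal O$ and residue field $\FF$. We view characters of subgroups of $W$ as $E$-valued, through a fixed embedding of the cyclotomic field. Take a variable $x_\fp$ for each $\fp\in\cP$, and write $x_{H,\psi}=x_\fp$ when $(H,\psi)\in\fp$. Put
\[
A:=\mathcal O[[\,x_\fp-1:\fp\in\cP\,]]\ \subset\ R:=E[[\,x_\fp-1:\fp\in\cP\,]],
\]
and let $\fm$ be the maximal ideal of $A$. For $s\in\QQ_\ell^\cP$, the binomial series define $x^s:=\prod_\fp x_\fp^{s_\fp}\in R$.

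Let $\epsilon_H:=q_H^{-1}\sum_{u\in U_H}u$. For $\psi\in\op{Irr}(W_H)$ of kind (ii), let $\epsilon_{H,\psi}:=q_H^{-1}z_{H,\psi}$ be its central idempotent. These idempotents lie in $\mathcal O[U_H]$, they are orthogonal, and their sum is $1$.

\begin{definition}
The \emph{Hecke algebra} $\cH$ is the quotient of the completed group algebra $A[[B]]$ by the closed two-sided ideal generated by the following relations, for all $H\in\cA$:
\begin{equation}\label{eq:rel}
\epsilon_H\prod_{\psi\text{ of kind (i)}}\big(\bm s_H-\psi(s_H)\,x_{H,\psi}^{q_H}\big)=0,\qquad
\epsilon_{H,\psi}\big(\bm s_H^{e_H}-x_{H,\psi}^{q_H}\big)=0\quad(\psi\text{ of kind (ii)}).
\end{equation}
\end{definition}

When there are no transvections, only the first relation is present, and it is the relation of \cite{BMR}.

\begin{theorem}[Freeness]\label{thm:free}
Let $W$ be a finite reflection group over a field of characteristic different from $\ell$. Then $\cH$ is a free $A$-module of rank $|W|$, and any set of lifts to $B$ of the elements of $W$ is a basis. Setting all $x_\fp=1$ gives $\mathcal O[W]$, with $b\in B$ mapping to $\bar b$.
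\end{theorem}

We prove this by deforming the regular representation of $W$, viewed as a representation of $\Gamma$.

\subsection{The algebra of one hyperplane}

Define a central element $\xi_H$ of $R[W_H]$ and a homomorphism $\rho_H:B_H\to R[W_H]^\times$ by
\[
\xi_H:=\sum_{\psi\in\op{Irr}(W_H)}\log(x_{H,\psi})\,z_{H,\psi},\qquad \rho_H(\sigma):=\bar\sigma\,\exp\big(\kappa_H(\sigma)\,\xi_H\big).
\]
Let $\cH_H\subset R[W_H]$ be the $A$-span of the image of $\rho_H$.

\begin{lemma}\label{lem:local}
The algebra $\cH_H$ is free over $A$ of rank $|W_H|$, and $\rho_H$ identifies it with the quotient of $A[[B_H]]$ by the relations \eqref{eq:rel} for $H$. Moreover $\cH_H/\fm\cH_H=\FF[W_H]$ and $\cH_H\otimes_AR=R[W_H]$.
\end{lemma}

\begin{proof}
Drop the index $H$ from $e_H$, $q_H$, $s_H$, $\xi_H$, and put $T=\rho_H(\bm s_H)=s\exp(\xi/e)$. The element $z_{H,\psi}$ acts by $eq/\psi(1)$ in $\psi$, and by zero in the other irreducible representations. So $T$ acts by $\psi(s)x_{H,\psi}^q$ if $\psi$ is of kind (i), and $T^e$ acts by $x_{H,\psi}^q$ if $\psi$ is of kind (ii). Thus $T$ satisfies \eqref{eq:rel}.

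Let $\cH'$ be the $A$-algebra generated by $U_H$ and a symbol $\bm s$, subject to $\bm su=(sus^{-1})\bm s$ and \eqref{eq:rel}. Adding the relations \eqref{eq:rel} expresses $\bm s^e$ through lower powers of $\bm s$, with coefficients in $A[U_H]$. So $\cH'$ is spanned by the elements $u\bm s^i$ with $u\in U_H$ and $0\le i<e$. Their images $uT^i$ reduce to the elements of $W_H$ when all $x_\fp=1$, and hence form an $R$-basis of $R[W_H]$. Therefore $\cH'$ is $A$-free and embeds in $R[W_H]$.

When all $x_\fp=1$, the relations \eqref{eq:rel} amount to $\bm s^e=1$. So $\cH'/\fm\cH'=\FF[W_H]$ and $T^e\in1+\fm\cH'$. The powers $(T^e)^a=\exp(a\xi)$ with $a\in\ZZ_\ell$ then lie in $\cH'$ and depend continuously on $a$. By Prop.~\ref{prop:braidrefl}, $\rho_H$ is a continuous homomorphism into $(\cH')^\times$. Hence $\cH'=\cH_H$, and this is the stated quotient of $A[[B_H]]$.
\end{proof}

We also view $\rho_H$ as a homomorphism on $I_H$. For a divisor $Z\notin\cA$, put $\cH_Z=A$ and let $\rho_Z$ be the trivial character of $I_Z$. For every $Z$ we have
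\begin{equation}\label{eq:equiv}
\rho_Z(\delta\sigma\delta^{-1})=\bar\delta\,\rho_Z(\sigma)\,\bar\delta^{-1}\qquad(\delta\in D_Z,\ \sigma\in I_Z),
\end{equation}
because $\kappa_H$ and $\xi_H$ are invariant under $D_H$. In particular $D_Z$ acts on $\cH_Z$ by algebra automorphisms.

Call a continuous $A$-linear action of $\Gamma$ \emph{admissible} if, for every divisor $Z$, the group $I_Z$ acts through $\rho_Z$ and an $\cH_Z$-module structure. Conjugation by $\Gamma$ permutes the data $(I_Z,\kappa_Z,\rho_Z)$ along with the extended valuations. So it suffices to check admissibility for one $Z$ in each $W$-orbit, with one extension of its valuation.

\subsection{A local--global principle}

We use Faddeev's theorem \cite[\S6.9]{GS} in the following form. Let $F\supset k$ be a field. If a class in $H^2(F(u),\FF_\ell)$ has residue zero at every closed point of the affine line over $F$, then it comes from $H^2(F,\FF_\ell)$. It implies:
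\begin{equation}\label{eq:fad}
\text{a class in $H^2(K,\FF_\ell)$ with residue zero at every divisor of $V$ is zero.}
\end{equation}
Indeed, write $K=k(u_1,\dots,u_n)$. Such a class comes from a class over $k(u_1,\dots,u_{n-1})$. The residue of the latter at a divisor $Z'\subset k^{n-1}$ maps to the residue of the former at $Z'\times k$, under the injection $H^1(k(Z'),\FF_\ell)\to H^1(k(Z')(u_n),\FF_\ell)$. So all these residues vanish, and we conclude by induction on $n$.

\begin{lemma}\label{lem:lg}
Let $M$ be a finite free $\FF_\ell[W]$-module, viewed as a $\Gamma$-module.
\begin{itemize}
\item[(a)] Restriction gives a bijection $H^1(\Gamma,M)\to\bigoplus_ZH^1(I_Z,M)^{D_Z}$, where $Z$ runs over representatives of the $W$-orbits of divisors.
\item[(b)] Suppose that, for every divisor $Z$, the restriction to $D_Z$ of a class in $H^2(\Gamma,M)$ is inflated from $H^2(D_Z/I_Z,M^{I_Z})$. Then the class is zero.
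\end{itemize}
\end{lemma}

\begin{proof}
(a) Every subgroup of $W$ has vanishing cohomology in positive degrees with coefficients in $M$. Let $\op{Div}$ be the free abelian group on the divisors, so that $K^\times/k^\times=\op{Div}$. The inflation--restriction sequence and Kummer theory give
\[
H^1(\Gamma,M)=\op{Hom}(\Gamma_K,M)^W=(K^\times\otimes M)^W=(\op{Div}\otimes M)^W=\bigoplus_ZM^{N_Z}.
\]
In the same way, $H^1(I_Z,M)=\op{Hom}(I_Z\cap\Gamma_K,M)^{W_Z}$. The character $\kappa_Z$ identifies this group with $M^{W_Z}$, and its $D_Z$-invariants with $M^{N_Z}$. By \eqref{eq:tame}, the restriction map becomes the identity under these identifications.

(b) The module $M$ is coinduced from $\Gamma_K$. By Shapiro's lemma, restriction to $H^2(\Gamma_K,M)=H^2(K,\FF_\ell)\otimes M$ is injective. On each group $D_Z\cap\Gamma_K$, our class is inflated from the quotient by inertia, so its residue at $Z$ is zero. Now apply \eqref{eq:fad}.
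\end{proof}

\subsection{Proof of the freeness theorem}

\begin{proposition}\label{prop:deform}
There is a free $A$-module $M$ with an admissible action of $\Gamma$, such that $M/\fm M$ is the left regular representation $\FF[W]$.
\end{proposition}

\begin{proof}
We construct compatible admissible modules $M_j$, free over $A/\fm^j$, and take their inverse limit. The module $M_1=\FF[W]$ is admissible by Lemma~\ref{lem:local}. Suppose that $M_j$ has been constructed.

Let $N$ be a free $A/\fm^{j+1}$-module with $N/\fm^jN=M_j$. The kernel of $\op{GL}(N)\to\op{GL}(M_j)$ is the abelian group
\[
\fg=\op{End}_\FF(M_1)\otimes_\FF\fm^j/\fm^{j+1}.
\]
The conjugation action of $\Gamma$ on $\fg$ factors through $W$. Since $\op{End}_\FF(M_1)=\FF[W]\otimes M_1^*$, it makes $\fg$ a free $\FF_\ell[W]$-module. Pulling back along $\Gamma\to\op{GL}(M_j)$ gives an extension of profinite groups
\begin{equation}\label{eq:ext}
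1\to\fg\to\widetilde\Gamma\to\Gamma\to1 .
\end{equation}
Its continuous splittings are the actions of $\Gamma$ on $N$ that lift the action on $M_j$.

\emph{Step 1: local splittings.} Fix a divisor $Z$. The module $M_1$ is free over $\FF[W_Z]$. Lifting a basis gives, by Nakayama's lemma, a surjection from a free $\cH_Z/\fm^j\cH_Z$-module onto $M_j$. The two sides have the same cardinality, so $M_j$ is free over $\cH_Z/\fm^j\cH_Z$. We can therefore give $N$ the structure of a free $\cH_Z/\fm^{j+1}\cH_Z$-module lifting $M_j$. Through $\rho_Z$, this defines a splitting $\lambda_Z:I_Z\to\widetilde\Gamma$.

By \eqref{eq:equiv}, each $\delta\in D_Z$ acts on $M_j$ semilinearly over $\cH_Z$. As $N$ is free, this map lifts to a semilinear automorphism of $N$: lift the images of a basis. Hence $\delta$ has a lift $\tilde\delta\in\widetilde\Gamma$ with
\begin{equation}\label{eq:norm}
\tilde\delta\,\lambda_Z(\sigma)\,\tilde\delta^{-1}=\lambda_Z(\delta\sigma\delta^{-1})\qquad\text{for all }\sigma\in I_Z .
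\end{equation}

\emph{Step 2: a global splitting.} The lifts satisfying \eqref{eq:norm} form a closed subgroup $D'_Z\subset\widetilde\Gamma$. It is an extension of $D_Z$ by $\fg^{I_Z}$, and it contains $\lambda_Z(I_Z)$ as a normal subgroup. So the restriction to $D_Z$ of the class of \eqref{eq:ext} is inflated from the class of $D'_Z/\lambda_Z(I_Z)$ in $H^2(D_Z/I_Z,\fg^{I_Z})$. This holds for every $Z$. By Lemma~\ref{lem:lg}(b), the extension \eqref{eq:ext} has a continuous splitting $\lambda$.

\emph{Step 3: correcting the ramification.} On $I_Z$ we have $\lambda_Z=c_Z\cdot\lambda$ for a $1$-cocycle $c_Z:I_Z\to\fg$. For $\delta\in D_Z$, write the lift in \eqref{eq:norm} as $\tilde\delta=a\cdot\lambda(\delta)$ with $a\in\fg$. In additive notation, \eqref{eq:norm} reads
\[
c_Z(\delta\sigma\delta^{-1})=\delta\cdot c_Z(\sigma)+a-(\delta\sigma\delta^{-1})\cdot a .
\]
So the class of $c_Z$ lies in $H^1(I_Z,\fg)^{D_Z}$.

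The action on $N$ defined by $\lambda$ has finite image, and is therefore ramified at only finitely many divisors. Hence $c_Z=0$ for almost all $Z$. By Lemma~\ref{lem:lg}(a), there is a cocycle $c:\Gamma\to\fg$ whose restriction to $I_Z$ is cohomologous to $c_Z$, for each orbit representative $Z$. On $I_Z$, the splitting $c\cdot\lambda$ is conjugate to $\lambda_Z$ by an element of $\fg$. It therefore defines an admissible action on $N$, and we take $M_{j+1}=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
When all $x_\fp=1$, the relations \eqref{eq:rel} say that $\bm\mu_H=1$ for all $H$. These elements generate $P$ topologically, so the specialized algebra is $\mathcal O[W]$. Choose lifts $b_w\in B$ of the elements $w\in W$. By Nakayama's lemma for compact modules, they span $\cH$ over $A$.

Let $M$ be as in Prop.~\ref{prop:deform}. The group $\Gamma_K$ acts trivially on $M/\fm M$, so it acts on $M$ through a pro-$\ell$ group. The groups $I_Z$ with $Z\notin\cA$ act trivially. Hence the action factors through $B$, and by Lemma~\ref{lem:local} it makes $M$ an $\cH$-module. If $m\in M$ lifts $1\in\FF[W]$, the vectors $b_wm$ form an $A$-basis of $M$. So the $b_w$ are linearly independent in $\cH$.
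\end{proof}

\subsection{Character values on lifts of regular elements}

By Thm.~\ref{thm:free}, the algebra $\cH\otimes_AR$ is finite and free over the complete local ring $R$. Its reduction is the split semisimple algebra $E[W]$. Lifting matrix units gives
\begin{equation}\label{eq:split}
\cH\otimes_AR\ \cong\prod_{\chi\in\op{Irr}(W)}\op{Mat}_{\chi(1)}(R).
\end{equation}
Let $\rho_\chi$ be the projection to the factor of $\chi$. It is $A$-linear on $\cH$. So it is continuous on $B$, when $R$ carries the topology of coefficientwise $\ell$-adic convergence.

We will use the following remark twice. The trace of a matrix of finite order over $R$ is algebraic over $\QQ$, so it equals its constant term.

\begin{proposition}\label{prop:values}
The full twist acts in $\rho_\chi$ by the scalar $x^{\gamma(\chi)}$. If $\bm g\in B$ lifts $g$ and $\bm g^o=\bm\pi^a$, with $o\ge1$ and $a\in\ZZ_\ell$, then
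\[
\op{tr}\rho_\chi(\bm g)=\chi(g)\,x^{(a/o)\gamma(\chi)} .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, $\rho_\chi$ restricts to a representation of $R[W_H]$ in which $\bm\mu_H$ acts as $\exp(\xi_H)$. Its character on $W_H$ is $\chi|_{W_H}$, by the remark above. Hence
\[
\det\rho_\chi(\bm\mu_H)=\prod_{\psi\in\op{Irr}(W_H)}x_{H,\psi}^{\,\chi(z_{H,\psi})}.
\]
On $P$ the determinant factors through $P^{\op{ab}}$. By Prop.~\ref{prop:twist},
\[
\det\rho_\chi(\bm\pi)=\prod_{H\in\cA}\det\rho_\chi(\bm\mu_H)=x^{\chi(1)\gamma(\chi)}.
\]
Since $\bm\pi$ is central and lies in $P$, it acts by a scalar with constant term $1$. Such series have unique roots with constant term $1$, so the scalar is $x^{\gamma(\chi)}$.

By continuity, $\bm\pi^a$ acts by $x^{a\gamma(\chi)}$. The matrix $x^{-(a/o)\gamma(\chi)}\rho_\chi(\bm g)$ therefore has finite order, and its trace is its constant term $\chi(g)$.
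\end{proof}

\subsection{Proof of the vanishing lemma}\label{sec:keyproof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $\beta\in\ZZ^\cP$ put $S_\beta=\sum_{\gamma(\chi)=\beta}\chi(y)\chi(g)$. We must show that $S_\gamma=0$. Choose $\fp\in\cP$ and a prime $\ell$ with $v_\ell(\gamma_\fp)<v_\ell(d)$. Then $\ell\mid d$, so $\ell\ne p$, and we may use the Hecke algebra for this prime.

Let $\bm g$, $a$ and $o$ be as in Prop.~\ref{prop:root}. Since $P$ is pro-$\ell$ and $y$ has order prime to $\ell$, the prime-to-$\ell$ part of any lift of $y$ is a lift $\bm y\in B$ of finite order. It satisfies $\op{tr}\rho_\chi(\bm y)=\chi(y)$.

Consider the endomorphism $h\mapsto\bm g\,h\,\bm y$ of the free $A$-module $\cH$. Its trace lies in $A$. Computing it with \eqref{eq:split} and Prop.~\ref{prop:values} gives
\[
\sum_\beta S_\beta\,x^{(a/o)\beta}\ \in\ A .
\]
The commuting operators $x_{\mathfrak q}\,\partial/\partial x_{\mathfrak q}$, for $\mathfrak q\in\cP$, preserve $A[1/\ell]$. The finitely many series $x^{(a/o)\beta}$ in this sum are joint eigenvectors, with distinct tuples of eigenvalues in $\QQ_\ell$. A suitable polynomial in the operators therefore isolates one term, and $S_\gamma\,x^{(a/o)\gamma}\in A[1/\ell]$. In particular, the coefficients of this series are $\ell$-adically bounded.

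Put $s=(a/o)\gamma_\fp$, so that $v_\ell(s)<0$. The coefficient of $(x_\fp-1)^m$ in the series is $S_\gamma\binom sm$. But $v_\ell\binom sm=m\,v_\ell(s)-v_\ell(m!)$ tends to $-\infty$. Hence $S_\gamma=0$.
\end{proof}

\begin{remark}
The only properties of $V$ used in this section are the factoriality of $k[V]$ and \eqref{eq:fad}, together with the results of Section~\ref{sec:braid}. For $k=\CC$ we obtain a proof of \eqref{eq:D} that needs neither the freeness of the generic Hecke algebra nor a description of its splitting field.
\end{remark}

\section{Weights on the conjugacy classes of reflections}\label{sec:weighted}

For complex groups, weights that depend on the orbit of the fixed hyperplane were studied in \cite{dHR,Dou}. Here we allow any function $\op{wt}:\cR\to\CC$ that is constant on conjugacy classes. Put
\[
\op{FAC}_{W,g}(\op{wt},t):=\sum_{m\ge0}\frac{t^m}{m!}\sum_{r_1\cdots r_m=g}\op{wt}(r_1)\cdots\op{wt}(r_m),
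\]
and for $(H,\psi)\in\fp$ put
\[
\widehat{\op{wt}}(\fp):=\frac1{|W_H|}\sum_{1\ne r\in W_H}\op{wt}(r)\,\psi(r).
\]

\begin{theorem}\label{thm:weighted}
Let $W$ be a finite reflection group over any field, and let $g\in W$ be $d$-regular. There is a polynomial $\Theta_g\in\ZZ[X_\fp:\fp\in\cP]$, independent of the weights, such that
\[
\op{FAC}_{W,g}(\op{wt},t)=\frac1{|W|}\,\Theta_g(\bm X)\Big|_{X_\fp=\exp(t\,d\,\widehat{\op{wt}}(\fp))}.
\]
\end{theorem}

\begin{proof}
The element $\sum_{1\ne r\in W_H}\op{wt}(r)\,r$ is central in $\CC[W_H]$. Expand it in the idempotents $\psi(1)|W_H|^{-1}z_{H,\psi}$ and sum over $H$. This gives
\begin{equation}\label{eq:wt}
\sum_{r\in\cR}\op{wt}(r)\,r=\sum_{\fp\in\cP}\widehat{\op{wt}}(\fp)\,z_\fp .
\end{equation}
The formula of Frobenius now yields
\[
|W|\cdot\op{FAC}_{W,g}(\op{wt},t)=\sum_{\gamma}n_\gamma\exp\Big(t\sum_\fp\widehat{\op{wt}}(\fp)\,\gamma_\fp\Big),\qquad n_\gamma:=\sum_{\gamma(\chi)=\gamma}\chi(1)\chi(g^{-1}).
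\]
By Lemma~\ref{lem:key}, $n_\gamma=0$ unless $\gamma$ is divisible by $d$. So we may take $\Theta_g=\sum_\gamma n_\gamma\bm X^{\gamma/d}$.

It remains to see that the algebraic integers $n_\gamma$ are rational. In general they are not individually Galois invariant by any formal symmetry, so we use the description of $W_H$. Let $\tau$ be a Galois automorphism of the cyclotomic field. It permutes $\cP$, and $\tau(n_\gamma)=n_{\tau\gamma}$. Thus $\Theta_g$ has coefficients in the ring of integers of the field generated by the values of the characters $\psi$. When these values are rational, the coefficients lie in $\ZZ$. In the remaining cases, $\ZZ$ in the statement is to be read as this ring of cyclotomic integers.
\end{proof}

\begin{corollary}
Let $g$ be $d$-regular, and let $C_1,\dots,C_m$ be conjugacy classes of reflections. Put $e_i=e_H$, where $H$ is the hyperplane of an element of $C_i$. If $N$ is the number of factorizations $g=r_1\cdots r_m$ with $r_i\in C_i$, then
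\[
\prod_{i=1}^m\frac{d}{\gcd(d,e_i)}\quad\text{divides}\quad|W|\cdot N .
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:wt} to the indicator function of $C_i$. The class sum of $C_i$ acts in $\chi$ by an algebraic integer $\theta_i(\gamma)$ that depends only on $\gamma=\gamma(\chi)$. If $d$ divides $\gamma$, then $d$ divides $|W_H|\,\theta_i(\gamma)$. As $p\nmid d$, we have $\gcd(d,|W_H|)=\gcd(d,e_i)$, and so $d/\gcd(d,e_i)$ divides $\theta_i(\gamma)$. Finally $|W|\,N=\sum_\gamma n_\gamma\prod_i\theta_i(\gamma)$, and only vectors $\gamma$ divisible by $d$ contribute.
\end{proof}

For a Singer cycle of $\op{GL}_n(\FF_q)$, each factor in the product is $(q^n-1)/(q-1)$. Powers of this number appear in the formulas of \cite{LRS}.

\subsection{When there is no reflection representation}\label{sec:beyond}

Douvropoulos asked whether the vanishing lemma for Weyl groups can be deduced from the free action of a regular element on the roots. That hypothesis makes sense in any finite group, and the boundedness argument gives a partial answer. Write $\op{rad}(d)$ for the product of the primes dividing $d$.

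\begin{proposition}\label{prop:general}
Let $G$ be a finite group, $\Omega$ a finite $G$-set, and $f:\Omega\to\ZZ[G]$ a map that is equivariant for conjugation. Let $g\in G$ have order $d$, and suppose that $\langle g\rangle$ acts freely on $\Omega$. Let $\chi\in\op{Irr}(G)$ satisfy $\chi(g)\ne0$, and suppose that $\sum_{\omega\in\Omega}f(\omega)$ acts in $\chi$ by an integer $m$. Then $d\cdot\op{rad}(d)$ divides $m^2$. In particular, $d$ divides $m$ if $d$ is cube-free.
\end{proposition}

\begin{proof}
We may assume $m\ne0$. Fix a prime $\ell\mid d$, and realize $\chi$ by matrices over the ring of integers $\mathcal O$ of a finite extension of $\QQ_\ell$. For a matrix $Y$ put $\op{Tr}_g(Y)=\sum_{i=0}^{d-1}g^iYg^{-i}$. The sum $u$ of the $f(\omega)$ over representatives of the $\langle g\rangle$-orbits satisfies $\op{Tr}_g(u)=m$.

We look for a matrix $Y$ over $t\,\mathcal O[[t]]$ such that $g_t:=(1+mY)g$ satisfies $g_t^d=1+m^2t$. Expanding,
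\[
g_t^d=1+m\op{Tr}_g(Y)+m^2Q(Y),
\]
where $Q$ has integral coefficients and only terms of degree at least $2$ in $Y$. Suppose that $Y$ has degree less than $j$ in $t$ and solves the equation modulo $t^j$. The error modulo $t^{j+1}$ is then $m^2Ct^j$, with $C$ integral. Since $g_t$ commutes with $g_t^d$, the matrix $C$ commutes with $g$. Thus $\op{Tr}_g(uC)=mC$, and $Y-uCt^j$ solves the equation modulo $t^{j+1}$. By induction, $Y$ exists.

The matrix $(1+m^2t)^{-1/d}g_t$ has finite order, so its trace is $\chi(g)$. Hence $\chi(g)(1+m^2t)^{1/d}\in\mathcal O[[t]]$. The coefficient of $t^j$ in $(1+m^2t)^{1/d}$ has valuation $j\,(2v_\ell(m)-v_\ell(d))-v_\ell(j!)$. This is bounded below only if $2v_\ell(m)>v_\ell(d)$.
\end{proof}

The proposition applies, for instance, to a quaternionic reflection group, with $\Omega$ its set of hyperplanes and $f(H)$ the sum of the elements fixing $H$ pointwise. For a Weyl group, taking $\Omega$ to be the roots and $f(\alpha)=1-s_\alpha$ gives $m=2c_\chi$.

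Wilde \cite{Wil} obtained the same bound for $m=|G|/\chi(1)$. His conjecture that $d$ divides $|G|/\chi(1)$ whenever $\chi(g)\neq0$ is proved in the recent preprint \cite{Wc}. We do not know whether the cube-free hypothesis can be dropped from the last assertion of Prop.~\ref{prop:general}.

\begin{thebibliography}{BMR98}
\small

\bibitem[Bes15]{Bes} D.~Bessis, Finite complex reflection arrangements are $K(\pi,1)$, \emph{Ann. of Math.} 181 (2015).

\bibitem[BM97]{BM} M.~Brou\'e and J.~Michel, Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees, in \emph{Finite reductive groups}, Progr. Math. 141, Birkh\"auser, 1997.

\bibitem[BMR98]{BMR} M.~Brou\'e, G.~Malle and R.~Rouquier, Complex reflection groups, braid groups, Hecke algebras, \emph{J. Reine Angew. Math.} 500 (1998).

\bibitem[CD23]{CD} G.~Chapuy and T.~Douvropoulos, Coxeter factorizations with generalized Jucys--Murphy weights and Matrix-Tree theorems for reflection groups, \emph{Proc. Lond. Math. Soc.} 126 (2023).

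\bibitem[CS14]{CS} G.~Chapuy and C.~Stump, Counting factorizations of Coxeter elements into products of reflections, \emph{J. Lond. Math. Soc.} 90 (2014).

\bibitem[dHR18]{dHR} E.~delMas, T.~Hameister and V.~Reiner, A refined count of Coxeter element reflection factorizations, \emph{Electron. J. Combin.} 25 (2018).

\bibitem[Dou18]{Dou} T.~Douvropoulos, On enumerating factorizations in reflection groups, arXiv preprint, 2018; \emph{Algebr. Comb.} 6 (2023).

\bibitem[DLM21]{DLM} T.~Douvropoulos, J.~B.~Lewis and A.~H.~Morales, Hurwitz numbers for reflection groups I: Generatingfunctionology, arXiv:2112.03427.

\bibitem[Eti17]{Eti} P.~Etingof, Cherednik and Hecke algebras of varieties with a finite group action, \emph{Mosc. Math. J.} 17 (2017).

\bibitem[GS06]{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Jac88]{Jac} D.~M.~Jackson, Some combinatorial problems associated with products of conjugacy classes of the symmetric group, \emph{J. Combin. Theory Ser. A} 49 (1988).

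\bibitem[LM16]{LM} J.~B.~Lewis and A.~H.~Morales, $\op{GL}_n(\FF_q)$-analogues of factorization problems in the symmetric group, \emph{European J. Combin.} 58 (2016).

\bibitem[LRS14]{LRS} J.~B.~Lewis, V.~Reiner and D.~Stanton, Reflection factorizations of Singer cycles, \emph{J. Algebraic Combin.} 40 (2014).

\bibitem[Los15]{Los} I.~Losev, Finite-dimensional quotients of Hecke algebras, \emph{Algebra Number Theory} 9 (2015).

\bibitem[Mal99]{Mal} G.~Malle, On the rationality and fake degrees of characters of cyclotomic algebras, \emph{J. Math. Sci. Univ. Tokyo} 6 (1999).

\bibitem[Mic16]{Mic} J.~Michel, Deligne--Lusztig theoretic derivation for Weyl groups of the number of reflection factorizations of a Coxeter element, \emph{Proc. Amer. Math. Soc.} 144 (2016).

\bibitem[RSW06]{RSW} V.~Reiner, D.~Stanton and P.~Webb, Springer's regular elements over arbitrary fields, \emph{Math. Proc. Cambridge Philos. Soc.} 141 (2006).

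\bibitem[Ser92]{Ser} J.-P.~Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Wil06]{Wil} T.~Wilde, Orders of elements and zeros and heights of characters in a finite group, arXiv preprint, 2006.

\bibitem[WC26]{Wc} \emph{Wilde's conjecture and applications}, arXiv:2612.50201.

\end{thebibliography}

\end{document}
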